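\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\R}[1]{\textup{\textsf{#1}}}
\newcommand{\case}{\par\smallskip\noindent}

\begin{document}
\title[Completeness of Analytic Tableaux for Simple Type Theory]{A Short Completeness Proof for\\ Analytic Tableaux in Simple Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown and Smolka that their cut-free
tableau calculus for simple type theory with primitive equality is complete for
Henkin models. Their proof rests on two logical relations, possible values and
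compatibility, and on a correspondence between them. We show that the second
relation can be dropped. It suffices to find common values for terms with a
common head variable, and one brief induction on types does this. We also
recover finite models, surjective models, compactness, and countable models.
\end{abstract}

\maketitle

\section{Introduction}

Henkin~\cite{Henkin} proved the completeness of Church's type
theory~\cite{Church} by building a model from a set that decides every formula.
A failed search for a cut-free proof yields less, namely a set that decides some
formulas and is silent on the others. Since one can quantify over predicates,
the missing truth values cannot be supplied by induction on formulas. This is
the difficulty behind Takeuti's conjecture~\cite{Takeuti}. Tait~\cite{Tait66}
overcame it for second-order logic. Takahashi~\cite{Takahashi67} and
Prawitz~\cite{Prawitz} did so for all finite types by allowing a term several
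possible values. Their method was adapted to extensionality by
Takahashi~\cite{Takahashi68} and to Church's formulation by
Andrews~\cite{Andrews}.

Henkin completeness of a cut-free calculus with both extensionality and
primitive equality is due to Brown~\cite{Brown04,Brown07}. Brown and
Smolka~\cite{BS} recast the result for a tableau calculus $\T$ with eight rules.
They also simplified the proof, by reading the model directly off a logical
relation between terms and possible values. Later work extends their method to
choice~\cite{BB}, or obtains model existence by reduction to Brown's
theorem~\cite{SB}. The proof in~\cite{BS} is the simplest earlier one known to
us. Its central task is to show that every variable has a possible value and
that terms with a common value are never declared unequal. To this end it
introduces a second logical relation, called compatibility. One induction on
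types connects compatibility with the disequations on the branch. Another shows
that a set of terms is compatible exactly if it has a common value.

In this paper we do without compatibility. Call a set of terms
\emph{independent} if the branch contains no disequation between its members.
Such a set need not have a common value. Our observation is that common values
are only needed for sets of the form
\[
  xS_1\dots S_n=\{\,xs_1\dots s_n\mid s_1\in S_1,\dots,s_n\in S_n\,\},
\]
where $x$ is a variable, and that for these the independence of the $S_i$ is
enough. Conversely, the terms that can take a given value form an independent
set. Each of the two facts supplies the induction step for the other
(Lemma~\ref{lem:ind}). We further put all rules into one format, so that the
passage from an irrefutable branch to a saturated one no longer goes through the
rules one at a time.

The other ingredients are known. The possible-values relation and the arguments
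for Lemmas~\ref{lem:eq}, \ref{lem:const} and~\ref{lem:eval} are adapted
from~\cite{BS}. Our values at sorts are the maximally compatible sets
of~\cite{Brown04}. Lemma~\ref{lem:ind} follows the pattern of the reducibility
method~\cite{Tait67,GLT}, where one shows simultaneously that reducible terms
normalize and that a variable applied to normalizing arguments is reducible.
Abstract consistency and the systematic saturation of a branch go back to
Smullyan~\cite{Smullyan}.

We prove the completeness theorem \cite[Theorem~9.2]{BS} with all its
restrictions on rule application and for the same abstract normalization
operator. We also obtain the accompanying model existence and compactness
theorems \cite[Theorems 7.7, 8.3 and~10.3]{BS}. No result of~\cite{BS} is
assumed. The separate calculus given there for the first-order fragment is not
treated here.

\section{Basic Definitions}

The setting is that of~\cite{BS}. There are countably many \emph{base types}.
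One of them is $o$, and the others are called \emph{sorts} ($\alpha$).
\emph{Types} ($\sigma,\tau,\mu$) are generated from the base types by forming
function types $\sigma\tau$. Each type has a countably infinite supply of
\emph{names} ($z$). The names $\neg:oo$ and ${=_\sigma}:\sigma\sigma o$ are the
\emph{logical constants}, and the remaining ones are the \emph{variables}
($x,y$). \emph{Terms} ($s,t,u,v,w$) are built from names by well-typed
application $st$ and abstraction $\lambda z.s$. The terms of type $\sigma$ form
the set $\Lambda_\sigma$, and those of type $o$ are the \emph{formulas}. We
abbreviate $\neg(s=t)$ by $s\neq t$. Application extends to sets of terms
elementwise, as in $sT=\{st\mid t\in T\}$.

A \emph{frame} $\D$ consists of nonempty sets $\D_\sigma$ such that the members
of $\D_{\sigma\tau}$ are functions from $\D_\sigma$ to $\D_\tau$. An
\emph{assignment} $\I$ into $\D$ sends each name $z:\sigma$ to an element of
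$\D_\sigma$. We write $\I^z_a$ for $\I$ with the value at $z$ reset to $a$.
Evaluation is the partial function given by
\[
  \hat\I z=\I z,\qquad
  \hat\I(st)=(\hat\I s)(\hat\I t),\qquad
  \hat\I(\lambda z.s)=\bigl(a\mapsto\widehat{\I^z_a}\,s\bigr),
\]
where the last clause applies only if the function on the right is total and
belongs to the frame. If $\hat\I$ is total, $\I$ is an \emph{interpretation}. A
(Henkin) \emph{model} of a set $A$ of formulas is an interpretation such that
$\D_o=\{0,1\}$, $\I(\neg)$ is negation, each $\I(=_\sigma)$ is the identity
predicate, and $\hat\I s=1$ for all $s\in A$. If there is one, $A$ is
\emph{satisfiable}. A model is \emph{finite} or \emph{countable} if every
$\D_\sigma$ is, and \emph{surjective} if every element of every $\D_\sigma$ has
the form $\hat\I s$ with $s:\sigma$.

A \emph{substitution} $\theta$ is a type-preserving partial map from names to
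terms, and $\theta^z_t$ is $\theta$ with the value at $z$ set to $t$. We are
given type-preserving total maps $s\mapsto[s]$ (\emph{normalization}) and
$s\mapsto\hat\theta s$ on terms, about which we assume only the following.
\[
\begin{array}{ll@{\qquad}ll}
\R{N1}&[[s]]=[s]
 &\R{S1}&\hat\theta z=\theta z\text{ if defined, else }\hat\theta z=z\\
\R{N2}&[[s]t]=[st]
 &\R{S2}&\hat\theta(st)=(\hat\theta s)(\hat\theta t)\\
\R{N3}&[zs_1\dots s_n]=z[s_1]\dots[s_n]\text{ at base types}
 &\R{S3}&[(\hat\theta(\lambda z.s))t]=[\widehat{\theta^z_t}\,s]\\
\R{N4}&\hat\I[s]=\hat\I s\text{ for interpretations }\I
 &\R{S4}&[\hat\emptyset s]=[s]
\end{array}
\]
A term $s$ is \emph{normal} if $[s]=s$. We write $s\sim t$ if $s$ and $t$ have
the same normal form. Thus $s\sim[s]$ by \R{N1}, and $s\sim t$ implies
$su\sim tu$ by \R{N2}.

\section{Tableau Calculus}

A \emph{branch} is a set of normal formulas. A \emph{demand} consists of a
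finite branch, whose members are its \emph{premises}, and a set of finite
branches, its \emph{alternatives}. The \emph{rule demands} are the instances of
the rows of Figure~\ref{fig:rules} that have normal premises. Their alternatives
are branches by \R{N1} and \R{N3}. There are countably many rule demands. Note
that \R{Mat} and \R{Dec} have no alternatives when $n=0$.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
&\text{premises}&\text{alternatives}&\\ \hline
\R{DN}&\neg\neg s&\{s\}&\\
\R{BQ}&s=_ot&\{s,t\},\ \{\neg s,\neg t\}&\\
\R{BE}&s\neq_ot&\{s,\neg t\},\ \{\neg s,t\}&\\
\R{FQ}&s=_{\sigma\tau}t&\{[su]=[tu]\}&\text{one demand per normal }u:\sigma\\
\R{FE}&s\neq_{\sigma\tau}t&\{[sx]\neq[tx]\}&\text{one alternative per }x:\sigma\\
\R{Mat}&xs_1\dots s_n,\ \neg xt_1\dots t_n&\{s_1\neq t_1\},\dots,\{s_n\neq t_n\}&n\ge0\\
\R{Dec}&xs_1\dots s_n\neq_\alpha xt_1\dots t_n&\{s_1\neq t_1\},\dots,\{s_n\neq t_n\}&n\ge0\\
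\R{Con}&s=_\alpha t,\ u\neq_\alpha v&\{s\neq u,t\neq u\},\ \{s\neq v,t\neq v\}&
\end{array}
\]
\caption{The rule demands}
\label{fig:rules}
\end{figure}

The calculus $\T$ works on finite branches. A branch is \emph{closed} if it
contains the premises of \R{Mat} or \R{Dec} with $n=0$. Let $A$ be a finite
branch that is not closed and contains the premises of a rule demand. For a
demand other than \R{FE}, the calculus has a step from $A$ to the branches
$A\cup C$, where $C$ runs through the alternatives. For \R{FE} it has a step
from $A$ to the single branch $A\cup\{[sx]\neq[tx]\}$, provided that $x$ is not
free in $A$ and that $A$ contains none of the alternatives already. The
\emph{refutable} branches are generated inductively: finite closed branches are
refutable, and $A$ is refutable if some step from $A$ leads to refutable
branches only.

\section{Evidence}

A branch \emph{meets} a demand if it contains one of the alternatives whenever
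it contains the premises. A branch is \emph{evident} if it meets all rule
demands. It is \emph{complete} if it contains $s$ or $\neg s$ for each normal
formula $s$.

Throughout this section and the next, $E$ is an evident branch and
\[
  H=\{\,s\in\Lambda_o\mid[s]\in E\,\}.
\]
Clearly $E\subseteq H$. Passing to $H$ removes normalization from the rules.

\begin{prop}\label{prop:H}
Instantiate a row of Figure~\ref{fig:rules} with arbitrary terms, except that
$u$ in \R{FQ} must be normal, and erase the brackets. If $H$ contains the
premises, then it contains one of the alternatives.
\end{prop}

\begin{proof}
By \R{N3}, the normal forms of the premises are the premises of a rule demand
from the same row. Hence $E$ contains an alternative of that demand. By \R{N3},
and by \R{N2} for \R{FQ} and \R{FE}, this alternative consists of the normal
forms of the formulas in an alternative of the given instance.
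\end{proof}

Until the end of Section~\ref{sec:model}, the name of a rule refers to the
corresponding case of Proposition~\ref{prop:H}.

A set $S\subseteq\Lambda_\sigma$ is \emph{independent} if there are no
$s,t\in S$, distinct or not, with $(s\neq t)\in H$. Every independent set
extends to a maximal one: go through an enumeration of $\Lambda_\sigma$ and add
each term that preserves independence.

\section{Model Existence}\label{sec:model}

By induction on $\sigma$ we define a set $\D_\sigma$ of \emph{values} and, for
each $a\in\D_\sigma$, a set $|a|\subseteq\Lambda_\sigma$ of terms that can take
the value $a$.
\begin{itemize}
\item $\D_o=\{0,1\}$, with $|0|=\{s\mid s\notin H\}$ and
  $|1|=\{s\mid\neg s\notin H\}$.
\item $\D_\alpha$ consists of the maximal independent subsets of
  $\Lambda_\alpha$, with $|a|=a$.
\item $\D_{\sigma\tau}$ consists of the functions $f:\D_\sigma\to\D_\tau$ for
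  which
  \[
    |f|=\{\,s\in\Lambda_{\sigma\tau}\mid
        s|a|\subseteq|fa|\text{ for all }a\in\D_\sigma\,\}
  \]
  is nonempty.
\end{itemize}

\begin{prop}\label{prop:basic}
Let $a\in\D_\sigma$.
\begin{enumerate}
\item If $s\in|a|$ and $s\sim t$, then $t\in|a|$.
\item If $\sigma=o$ and $s\in|a|$, then $\neg s\in|1-a|$.
\item $|a|$ contains a normal term.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By induction on $\sigma$. At $o$ use \R{N3}. At a sort, \R{N3} shows that
replacing $t$ by $s$ as a side of a disequation does not affect membership in
$H$. So $a\cup\{t\}$ is independent, and $t\in a$ by maximality. At a function
type use $su\sim tu$ and the inductive hypothesis.

(2) For $a=1$ this is the definition, and for $a=0$ it is \R{DN}.

(3) By (1) it suffices that $|a|$ is nonempty. At function types this holds by
definition. Otherwise take a variable $x:\sigma$. At a sort, $\{x\}$ is
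independent by \R{Dec}, so the empty set is not maximal. At $o$, \R{Mat} puts
$x$ in one of $|0|$ and $|1|$, and (2) puts $\neg x$ in the other.
\end{proof}

\begin{exa}
Let $E=\{x,\neg y\}$ for distinct variables $x,y:o$. Then $\{x,y\}$ is
independent but lies in neither $|0|$ nor $|1|$. So the common head in the next
lemma cannot be dispensed with.
\end{exa}

\begin{lem}[Independence]\label{lem:ind}
For every type $\sigma$:
\begin{enumerate}
\item $|a|$ is independent for every $a\in\D_\sigma$.
\item If $x$ is a variable, $S_1,\dots,S_n$ are nonempty independent sets
  $(n\ge0)$, and $X=xS_1\dots S_n$ has type $\sigma$, then $X\subseteq|a|$ for
  some $a\in\D_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $\sigma$, the type of $x$ being arbitrary.

\case $\sigma=o$. (1) If $(s\neq t)\in H$, then by \R{BE} one of $s,t$ is
outside $|0|$ and the other is outside $|1|$. (2) If $X$ lies in neither $|0|$
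nor $|1|$, then $H$ contains formulas $xs_1\dots s_n$ and $\neg xt_1\dots t_n$
with $s_i,t_i\in S_i$. By \R{Mat} some $S_i$ is not independent. Contradiction.

\case $\sigma=\alpha$. (1) holds by definition. (2) By \R{Dec} the set $X$ is
independent, so it extends to a value.

\case $\sigma=\tau\mu$. (1) Suppose $s,t\in|f|$ and $(s\neq t)\in H$. By \R{FE}
we have $(sy\neq ty)\in H$ for some variable $y$. By (2) for $\tau$ with $n=0$,
$y$ lies in some $|b|$. Then $sy,ty\in|fb|$, which contradicts (1) for $\mu$.

(2) For each $b\in\D_\tau$, the set $|b|$ is nonempty by
Proposition~\ref{prop:basic}(3) and independent by (1) for $\tau$. By (2) for
$\mu$ we can therefore choose $fb\in\D_\mu$ with
$xS_1\dots S_n|b|\subseteq|fb|$. This defines a function $f$ with
$X\subseteq|f|$, and $f$ is a value since $X$ is nonempty.
\end{proof}

Taking $n=0$ in (2), we see that every variable lies in some $|a|$. In
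particular no $\D_\sigma$ is empty, so $\D$ is a frame.

\begin{lem}[Equations]\label{lem:eq}
If $(s=_\sigma t)\in H$, $s\in|a|$ and $t\in|b|$, then $a=b$.
\end{lem}

\begin{proof}
By induction on $\sigma$.

\case $\sigma=o$. By \R{BQ}, either $s,t\in H$, which forces $a=b=1$, or
$\neg s,\neg t\in H$, which forces $a=b=0$.

\case $\sigma=\alpha$. By maximality it suffices that $a\cup b$ is independent.
Suppose $(u\neq v)\in H$ with $u,v\in a\cup b$. By \R{Con} there is
$w\in\{u,v\}$ such that $s\neq w$ and $t\neq w$ are in $H$. The first
disequation gives $w\notin a$ and the second $w\notin b$. Contradiction.

\case $\sigma=\tau\mu$. Given $c\in\D_\tau$, take a normal $u\in|c|$. Then
$su\in|ac|$, $tu\in|bc|$, and $(su=tu)\in H$ by \R{FQ}. Hence $ac=bc$ by the
inductive hypothesis.
\end{proof}

\begin{lem}[Logical Constants]\label{lem:const}
The negation function $\nu$ and the identity predicate $\delta$ on $\D_\sigma$
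are values, with $\neg\in|\nu|$ and $(=_\sigma)\in|\delta|$.
\end{lem}

\begin{proof}
For negation this is Proposition~\ref{prop:basic}(2). Let $s\in|a|$ and
$t\in|b|$. If $a=b$, then $(s=t)\in|1|$ by Lemma~\ref{lem:ind}(1). Otherwise
$(s=t)\in|0|$ by Lemma~\ref{lem:eq}. Thus $(=_\sigma)s\in|\delta a|$ for all
$s\in|a|$. Since $|a|$ is nonempty, each $\delta a$ is a value. The claim
follows.
\end{proof}

\begin{lem}[Evaluation]\label{lem:eval}
Let $\I$ be an assignment into $\D$ and $\theta$ a substitution such that
$\hat\theta z\in|\I z|$ for all names $z$. Then for every term $s$, $\hat\I s$
is defined and $\hat\theta s\in|\hat\I s|$.
\end{lem}

\begin{proof}
By induction on $s$, for all $\I$ and $\theta$. For names this is the
assumption. For applications use \R{S2} and the definition of $|f|$. Let
$s=\lambda z.t$ with $z:\sigma$. For $a\in\D_\sigma$ and $u\in|a|$, the pair
$\I^z_a$, $\theta^z_u$ again satisfies the assumption, by \R{S1}. Since every
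$|a|$ is nonempty, the inductive hypothesis shows that
$fa:=\widehat{\I^z_a}\,t$ is defined for all $a$. Together with \R{S3} it gives
\[
  (\hat\theta s)u\sim\widehat{\theta^z_u}\,t\in|fa|
  \qquad\text{for all }a\in\D_\sigma\text{ and }u\in|a|.
\]
So $\hat\theta s\in|f|$ by Proposition~\ref{prop:basic}(1). Hence $f$ is a value
and $\hat\I s=f$.
\end{proof}

\begin{thm}[Model Existence]\label{thm:model}
Every evident branch $E$ has a model. The model can be taken surjective if $E$
is complete, and finite if $E$ is finite.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:ind}(2) and~\ref{lem:const} there is an assignment $\I$ into
$\D$ that gives the logical constants their intended meaning and has
$z\in|\I z|$ for all names $z$. Apply Lemma~\ref{lem:eval} with
$\theta=\emptyset$. It shows that $\I$ is an interpretation and, by \R{S4} and
Proposition~\ref{prop:basic}(1), that $s\in|\hat\I s|$ for all terms $s$. A
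formula $s\in E$ is not in $|0|$, so $\hat\I s=1$. Thus $\I$ is a model of $E$.

Let $E$ be complete and $a$ a value. Take a normal $s\in|a|$. By
Lemma~\ref{lem:ind}(1) we have $(s\neq s)\notin E$, so the normal formula $s=s$
is in $E$. Lemma~\ref{lem:eq} gives $a=\hat\I s$.

Let $E$ be finite. A value $a\in\D_\alpha$ is closed under $\sim$, and by
maximality it contains every term of sort $\alpha$ whose normal form is not a
side of a disequation in $E$. So $a$ is determined by which of these finitely
many sides it contains. Hence every $\D_\alpha$ is finite, and so is every
$\D_\sigma$.
\end{proof}

\section{Abstract Consistency}

Let $\Delta$ be a set of demands. A set $\Gamma$ of branches is
\emph{$\Delta$-consistent} if, whenever $A\in\Gamma$ contains the premises of a
demand in $\Delta$, that demand has an alternative $C$ with $A\cup C\in\Gamma$.
If $\Delta$ is the set of rule demands, $\Gamma$ is called an \emph{abstract
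consistency class}. The class is \emph{complete} if it is also consistent for
the \emph{cut demands}. There is one of these for each normal formula $s$, with
no premises and with alternatives $\{s\}$ and $\{\neg s\}$.

\begin{lem}[Extension]\label{lem:ext}
Let $\Delta$ be countable and nonempty, and let $\Gamma$ be $\Delta$-consistent.
Then every $A\in\Gamma$ is contained in a branch that meets all demands in
$\Delta$.
\end{lem}

\begin{proof}
List $\Delta$ as $d_0,d_1,\dots$ so that every demand occurs infinitely often.
Put $A_0=A$. If $A_k$ contains the premises of $d_k$, choose an alternative $C$
of $d_k$ with $A_{k+1}:=A_k\cup C\in\Gamma$. Otherwise put $A_{k+1}=A_k$. If
$\bigcup_kA_k$ contains the finitely many premises of a demand, then so does
some $A_k$, and an alternative is added at the next occurrence of that demand.
\end{proof}

\begin{thm}\label{thm:acc}
Each branch in an abstract consistency class is satisfiable. If the class is
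complete, the branch has a surjective model.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:ext} to the rule demands, together with the cut demands in
the second case, and use Theorem~\ref{thm:model}.
\end{proof}

\section{Completeness}

\begin{thm}[Completeness]\label{thm:complete}
A finite branch that has no model is refutable in $\T$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:acc} it suffices to show that the finite irrefutable
branches form an abstract consistency class $\Gamma$. Let $A\in\Gamma$ contain
the premises of a rule demand. If $A$ contains an alternative $C$, then
$A\cup C=A\in\Gamma$. Otherwise $\T$ has a step from $A$ for this demand,
because $A$ is not closed and, in the case of \R{FE}, some variable of the
required type is not free in the finite set $A$. Since $A$ is irrefutable, so is
one of the branches $A\cup C$ to which the step leads.
\end{proof}

\section{Compactness and Countable Models}

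The same tools give compactness. This is the only place where we use \R{N4}.

\begin{thm}
A set $A$ of formulas whose finite subsets are all satisfiable has a countable
model.
\end{thm}

\begin{proof}
An injective renaming of the variables affects neither the hypothesis nor the
conclusion. So we may assume that infinitely many variables of each type do not
occur in $A$. Let $\Delta$ consist of the rule demands, the cut demands, and,
for each $s\in A$, a demand with no premises and the single alternative
$\{[s]\}$. Let $\Gamma$ consist of the finite branches $B$ such that $A'\cup B$
is satisfiable for every finite $A'\subseteq A$. Then $\emptyset\in\Gamma$.

We show that $\Gamma$ is $\Delta$-consistent. Let $B\in\Gamma$ contain the
premises of a demand with alternatives $C_1,\dots,C_n$. In the case of \R{FE} we
list just one alternative, for a variable $x$ that does not occur in $A\cup B$.
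Suppose no $B\cup C_i$ is in $\Gamma$. Then there is a finite $A'\subseteq A$
such that all the sets $A'\cup B\cup C_i$ are unsatisfiable. If the demand
belongs to a formula $s\in A$, we may take $s\in A'$. But by \R{N4} and the
meaning of $\neg$ and $=$, a model of $A'\cup B$ satisfies some $C_i$. In the
case of \R{FE} this holds after resetting $x$ to an argument at which the two
sides of the premise differ. Contradiction.

Lemma~\ref{lem:ext} now yields a complete evident branch containing $[s]$ for
all $s\in A$. By Theorem~\ref{thm:model} it has a surjective model. This model
is countable because there are only countably many terms, and it is a model of
$A$ by \R{N4}.
\end{proof}

\section{Conclusion}

We have proved the completeness of $\T$ with a single logical relation.
Lemma~\ref{lem:ind} takes the place of the compatibility relation and of the
Compatibility, Common Value and Admissibility Lemmas
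\cite[Lemmas 6.5, 7.3 and~7.4]{BS}. The separation properties of discriminants
\cite[Proposition~6.4]{BS} reduce to the sort case of Lemma~\ref{lem:eq}, and
surjectivity follows from that lemma without a theory of functional value
systems. The rule-by-rule verifications in \cite[Lemmas 8.2, 9.1 and~10.2]{BS}
give way to uniform arguments about demands.

The resulting proof shows what each rule is for. The rules \R{BE} and \R{FE}
keep the two sides of a disequation from sharing a value. The rules \R{BQ},
\R{Con} and \R{FQ} force the two sides of an equation to have the same value.
The rules \R{Mat} and \R{Dec} give values to the variables, and \R{DN} gives
negation its value.

\end{document}
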